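\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{Sharp Limits on the Imitation of Spontaneous Pattern Formation by Matter-Wave Interference in Spinor Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far matter-wave interference in an inhomogeneous magnetic field can imitate spontaneous pattern formation in an initially polarized spin-$F$ gas. The answer is set by the spread $\Phi$ of the Larmor phase across the cloud. For $\Phi\le\pi$ and a Stern-Gerlach axis perpendicular to the spin, the mean single-shot contrast between even and odd components cannot exceed $\sin^{2F}(\Phi/2)$ plus an explicit shot-noise term. This bound is sharp and holds for the exact many-body dynamics with any trap, temperature, field profile, and spin-independent interaction. For axial fields we give a necessary and sufficient condition for a pattern to be of interference origin. For $F=2$, all density profiles with the conserved populations can be imitated once $\Phi\ge8\pi/5$. Finally, we prove an error bound for the fringes of a trapped Gross-Pitaevskii condensate that remains useful for $\Phi\gg\pi$.
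\end{abstract}

\maketitle

Spinor Bose-Einstein condensates are a standard setting for the study of symmetry breaking \cite{review}. Spin-dependent interactions can destabilize a magnetized cloud, and the resulting patterns have been observed \cite{veng,kron} and related to unstable Bogoliubov modes \cite{kron,matu,makela}. The same gases are also sensitive interferometers, whose Stern-Gerlach (SG) images respond to weak magnetic fields \cite{wit,sadgrove,tang}. Witkowski \emph{et al.}~\cite{wit} observed gradient-induced fringes that move randomly from shot to shot, and found similar fringes numerically for a field curvature. They concluded that interference may mimic patterns attributed to dynamical instability.

In this work we find which patterns interference can produce and how much inhomogeneity it needs to do so. By interference we mean everything that can happen without spin-dependent interactions. An image that violates our bounds therefore shows that spin-dependent physics beyond the Zeeman coupling is at work.

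Below we first prove a sharp bound on the contrast of single-shot images, Eq.~(\ref{main}). We then characterize all patterns that an axial field can generate, Eq.~(\ref{iff}). Last, we treat a trapped condensate with many fringes, Eq.~(\ref{trap}), and evaluate the result for the curvature considered in Refs.~\cite{kron,wit}.

Earlier studies addressed the role of the field by compensating it, or by simulating a chosen field profile \cite{kron,wit,vinit}. Kronj\"ager \emph{et al.}~\cite{kron} noted that the phase variation over their observation region stayed below $\pi$. Witnesses based on quantum correlations, such as that of Ref.~\cite{xu}, concern collective spin fluctuations and do not identify the origin of a spatial pattern. We know of no previous limit on SG patterns that holds for all field profiles and all atomic motion, and of no characterization of the attainable patterns.

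We consider $N$ atoms of mass $M$ and spin $F$ with the Hamiltonian
\begin{equation}
H=H_0(t)+\hbar\sum_{i=1}^N\vec\Omega(\vec r_i,t)\cdot\vec F_i,
\label{H}
\end{equation}
where $\vec\Omega=g_F\mu_B\vec B/\hbar$. The operator $H_0$ does not act on the spins and is otherwise arbitrary. It may describe traps, free fall, collisions of any strength, and coupling to a bath. Initially all spins are fully polarized along a unit vector $\vec e(0)$. The motional state is arbitrary, and we take the total state $\Psi$ to be pure by enlarging the bath.

Choose a uniform reference $\vec\Omega_0(t)$, and let $|\vec\Omega-\vec\Omega_0|\le\beta(t)$ in the region accessible to the atoms. The phase spread and the reference spin direction are defined by
\begin{equation}
\Phi=2\int_0^t\beta\,dt',\qquad \dot{\vec e}=\vec\Omega_0\times\vec e .
\end{equation}
We call the geometry \emph{axial} when, as in Ref.~\cite{wit}, the fields are along $\hat x$ and $\vec e(0)=\hat z$. One can then take $\Phi=\int(\max\Omega-\min\Omega)\,dt'$. The populations of the states $|m\rangle_x$ are conserved and equal $p_m=4^{-F}\binom{2F}{F+m}$. A uniform quadratic Zeeman term $qF_x^2$ commutes with $H$ in this geometry, so it does not affect images taken along $\hat x$. We neglect the spatial variation of $q$.

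A simple axial example shows what to expect. Two equal wave packets of noninteracting atoms are held at the maximum and the minimum of the field and then made to overlap. The densities of the $|m\rangle_x$ components are
\begin{equation}
n_m(x)\propto p_m\,[1+\cos(k_0x+m\Phi+\eta)],
\label{young}
\end{equation}
where $k_0$ and $\eta$ are the relative wave number and phase of the packets. For $F=2$ and $\Phi=\pi$, the $m=\pm1$ components are modulated in antiphase with $m=0$, and fluctuations of $\eta$ shift the pattern randomly. This is the symmetry observed at 1.1~G in Ref.~\cite{kron}. Measuring along the field, which removed the fringes in the simulations of Ref.~\cite{wit}, is thus not a safeguard in general. For smaller $\Phi$ the even-odd modulation falls rapidly, because
\begin{equation}
\sum_m(-1)^{F-m}p_m\,e^{im\Phi}=[i\sin(\Phi/2)]^{2F}.
\label{binom}
\end{equation}
We now show that no dynamics of the form (\ref{H}) can avoid this suppression.

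Let an image with SG axis $\hat s$ record $N_{bm}$ atoms of component $m$ in pixel $b=1,\dots,N_p$. Put $c=(\hat s\cdot\vec e\,)\cos(\Phi/2)$ and define the Krawtchouk weights $K_j(m)$, $0\le j\le 2F$, by
\begin{multline}
\sum_j\binom{2F}{j}K_j(m)z^j\\
=[1+(1-c)z]^{F+m}[1-(1+c)z]^{F-m}.
\label{K}
\end{multline}
The contrast of order $j$ is
\begin{equation}
C_j=\frac1N\sum_b|D_b|,\qquad D_b=\sum_mK_j(m)N_{bm}.
\end{equation}
For $c=0$ we have $K_1=m/F$ and $K_{2F}=(-1)^{F-m}$. Then $C_1$ measures the local magnetization and $C_{2F}$ the local even-odd imbalance. The modulus is taken in each shot, so a randomly placed pattern does not average away.

Our first result is the following. \emph{For any Hamiltonian (\ref{H}), any axis $\hat s$, $1\le j\le 2F$, and $0<\Phi\le\pi$, the average over shots obeys}
\begin{equation}
\overline{C_j}\le\Big[\sqrt{1-c^2}\,\sin\frac\Phi2\Big]^j+(1+|c|)^j\sqrt{\frac{N_p}{N}} .
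\label{main}
\end{equation}

To prove it we single out one atom. Following Majorana \cite{majorana}, we regard its spin as a symmetric state of $2F$ spin-$\frac12$ constituents with Pauli operators $\vec\sigma_l$. The operator $P_l=(1-\vec e\cdot\vec\sigma_l)/2$ projects on a flipped constituent. Let $a_j=\|P_1\cdots P_j\Psi\|$, with $a_0=1$.

The projectors commute with $H_0$ and with the Zeeman terms of the other atoms. Their explicit time dependence cancels the effect of $\vec\Omega_0$. Hence $a_j^2$ changes only through the terms $V_l=(\vec\Omega-\vec\Omega_0)\cdot\vec\sigma_l/2$ with $l\le j$, for which $\|P_lV_l(1-P_l)\|\le\beta/2$. By the symmetry of the constituents, replacing one $P_l$ by $1-P_l$ in $P_1\cdots P_j\Psi$ gives a vector of squared norm $a_{j-1}^2-a_j^2$. Therefore
\begin{equation}
\frac{d}{dt}a_j^2\le j\beta\,a_j\sqrt{a_{j-1}^2-a_j^2}.
\label{hier}
\end{equation}
Put $\tau=\Phi(t)/4$, so that $\dot\tau=\beta/2$, and suppose that $a_{j-1}\le\sin^{j-1}\tau$. Whenever $a_j>\sin^j\tau$, Eq.~(\ref{hier}) gives $\dot a_j\le j\dot\tau\sin^{j-1}\tau\cos\tau$. The difference $a_j-\sin^j\tau$ starts at zero and cannot grow while it is positive. By induction,
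\begin{equation}
a_j\le\sin^j(\Phi/4)
\label{flip}
\end{equation}
for all $j$. The case $j=1$ is a speed limit of the Mandelstam-Tamm type \cite{MT}.

Next we introduce the positive operators
\begin{equation}
G_l=1-\cos2\tau\;\vec e\cdot\vec\sigma_l=2\sin^2\tau+2\cos2\tau\,P_l .
\end{equation}
Both coefficients on the right are nonnegative for $\Phi\le\pi$. We can thus expand the product and apply Eq.~(\ref{flip}) to each term:
\begin{equation}
\langle G_1\cdots G_j\rangle\le[2\sin^2\tau\,(1+\cos2\tau)]^j=\sin^{2j}\frac\Phi2 .
\label{G}
\end{equation}
In the eigenbasis of $\vec e\cdot\vec\sigma_l$ one has $\hat s\cdot\vec\sigma_l-c=G_l^{1/2}W_lG_l^{1/2}$, where
\begin{equation}
W_l=\begin{pmatrix}s_\parallel&s_\perp^*/\sin2\tau\\ s_\perp/\sin2\tau&-s_\parallel\end{pmatrix},
\end{equation}
$s_\parallel=\hat s\cdot\vec e$, and $|s_\perp|^2=1-s_\parallel^2$. This matrix has norm $\sqrt{1-c^2}/\sin2\tau$.

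By Eq.~(\ref{K}), symmetrizing $\prod_{l\le j}(\hat s\cdot\vec\sigma_l-c)$ over the constituents gives $K_j(\hat s\cdot\vec F)$. Let $S$ be any operator with $\|S\|\le1$ that does not act on the spin of the chosen atom. Since $S$ commutes with the $G_l$,
\begin{align}
|\langle K_j(\hat s\cdot\vec F)\,S\rangle|
&\le\|W_1\|^j\langle G_1\cdots G_j\rangle\nonumber\\
&\le\big[\sqrt{1-c^2}\,\sin(\Phi/2)\big]^j .
\label{one}
\end{align}

It remains to pass to single shots. The operator $S$ may depend on all positions and on the spins of all other atoms, so we can let those atoms locate the pattern. Put $\kappa=(1+|c|)^j\ge\max_m|K_j(m)|$ and $N_b=\sum_mN_{bm}$. Let $f_b(D)$ be $D/(2\kappa\sqrt{N_b})$ clipped to $[-1,1]$. For atom $i$, found in pixel $b$ with outcome $m_i$, choose $S_i=f_b(D_b-K_j(m_i))$, which does not depend on $m_i$. The slope of $f_b$ is at most $1/(2\kappa\sqrt{N_b})$, and $Df_b(D)\ge|D|-\kappa\sqrt{N_b}/2$. Hence
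\begin{align}
\sum_{i\in b}K_j(m_i)S_i&\ge D_bf_b(D_b)-\tfrac12\kappa\sqrt{N_b}\nonumber\\
&\ge|D_b|-\kappa\sqrt{N_b}.
\end{align}
We sum over the pixels, average, and apply Eq.~(\ref{one}) to each atom. Since $\sum_b\sqrt{N_b}\le\sqrt{N_pN}$, this proves Eq.~(\ref{main}).

The two packets considered above show that the term $\sin^j(\Phi/2)$ obtained for $c=0$ cannot be lowered. If they are imaged separately, along the axis perpendicular to $\hat x$ and $\vec e$, their polarizations are $\pm\sin(\Phi/2)$. Then $\overline{C_j}\ge\sin^j(\Phi/2)$ for every $j$. If they are recombined on a beam splitter and imaged along $\hat x$, the two ports have probabilities $p_m[1\pm\cos(m\Phi+\eta)]/2$. For $\eta=-\pi F$, Eq.~(\ref{binom}) gives $\overline{C_{2F}}\ge\sin^{2F}(\Phi/2)$. In particular, $\Phi=\pi$ is the exact threshold for complete separation of the even and odd components.

In the axial geometry with $\hat s=\hat x$, we have $c=0$ whatever the bias field. For $F=2$ the test is then
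\begin{equation}
\overline{C_4}\le\sin^4(\Phi/2)+\sqrt{N_p/N}.
\label{test}
\end{equation}
It needs only an upper bound on $\Phi$, and the field may fluctuate from shot to shot. For example, take $4\times10^4$ atoms of $^{87}$Rb in a box 100~$\mu$m long, imaged on 33 pixels. A centered curvature of 60~mG/cm$^2$ acting for 200~ms gives $\Phi=0.66$ and $\overline{C_4}\le0.04$. A fully modulated sinusoidal even-odd pattern has $C_4=2/\pi\approx0.64$.

We now turn to arbitrary $\Phi$ in the axial geometry. Let $\rho_b$ be the one-atom spin density matrix in pixel $b$, taken in the frame rotating with $\Omega_0$ and normalized by $\sum_b{\rm tr}\rho_b=1$. These matrices determine the mean images along every SG axis. We call $\{\rho_b\}$ attainable if dynamics of the form (\ref{H}) with spread at most $\Phi$ approximate it arbitrarily well.

Our second result is that attainable patterns are exactly those that are band limited in the magnetic quantum number. \emph{For $\Phi>0$, the family $\{\rho_b\}$ is attainable if and only if there is a Hilbert-space-valued entire function $u(\lambda)=\bigoplus_bu_b(\lambda)$, of unit norm for real $\lambda$, such that}
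\begin{equation}
\begin{split}
\langle m|\rho_b|m'\rangle&=\sqrt{p_mp_{m'}}\,\langle u_b(m')|u_b(m)\rangle,\\
\|u(\lambda)\|&\le e^{\Phi|{\rm Im}\lambda|/2}.
\end{split}
\label{iff}
\end{equation}
Bandwidth constraints of this kind are familiar from quantum query complexity and metrology \cite{beals,gorecki}, and the converse uses the polynomial factorization of quantum signal processing \cite{haah,laneve}. Here $m$ takes the place of the unknown signal.

To show necessity, write $\Psi=\sum_m\sqrt{p_m}\,|m\rangle_x\otimes u(m)$, where the first factor is the spin of the chosen atom. The vector $u(\lambda)$ evolves with $H'+\hbar\lambda[\Omega(\vec r_1,t)-\Omega_0]$. Here $H'$ consists of $H_0$ and the Zeeman terms of the other atoms, and the initial vector does not depend on $\lambda$. The Dyson series in the bounded second term shows that $u$ is entire. Its norm is conserved for real $\lambda$, and in general $d\|u\|/dt\le\beta|{\rm Im}\lambda|\,\|u\|$. Projecting $\vec r_1$ on the pixels gives Eq.~(\ref{iff}). The condition survives limits by Montel's theorem, applied to the kernels $\langle u_b(\bar\lambda')|u_b(\lambda)\rangle$, because a limit of Gram kernels is again a Gram kernel.

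To show sufficiency, take $0<h<\Phi/2$ and form Levitan's periodic approximation \cite{achieser},
\begin{equation}
\begin{split}
v(\lambda)&=\sum_{l\in\mathbb Z}\tilde u(\lambda+2\pi l/h),\\
\tilde u(\lambda)&=u\big((1-2h/\Phi)\lambda\big)\,\frac{\sin^2(h\lambda/2)}{(h\lambda/2)^2}.
\end{split}
\end{equation}
For real $\lambda$ the weights in this sum are nonnegative and add up to one. Thus $\|v\|\le1$, and $v(m)\to u(m)$ as $h\to0$. The function $\tilde u$ is integrable and has exponential type at most $\Phi/2$. By the Paley-Wiener theorem its Fourier transform vanishes outside $[-\Phi/2,\Phi/2]$. Hence $v$ is a Laurent polynomial in $z=e^{-ih\lambda}$ with powers from $-L$ to $L$, where $2Lh\le\Phi$.

In each pixel the coefficients of $v$ span a finite-dimensional space, which we identify with a set of spatial modes in that pixel. By the Fej\'er-Riesz theorem, $1-\|v\|^2$ is the squared modulus of a Laurent polynomial with the same range of powers. We append this polynomial as the amplitude of one more mode, whose population vanishes as $h\to0$. Now $z^Lv$ is a polynomial of degree at most $2L$ with unit norm on $|z|=1$.

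Any such polynomial $\sum_{l=0}^dv_lz^l$ of degree $d\ge1$ satisfies $\langle v_0|v_d\rangle=0$, since this is the coefficient of $z^d$ in its squared norm. If $\Pi$ projects on $v_d$, multiplication by $1-\Pi+z^{-1}\Pi$ lowers the degree and preserves the norm \cite{haah,laneve}. It follows that $v$ is obtained from a constant vector by $2L$ factors $z^{1/2}\Pi+z^{-1/2}(1-\Pi)$, where $\Pi=0$ is allowed.

Each factor can be realized with noninteracting atoms. Spin-independent beam splitters place the mode $\Pi$ in a region with field $\Omega_0+\beta$ and all other modes in a region with field $\Omega_0-\beta$, for a time $h/(2\beta)$. The total spread is $2Lh\le\Phi$, which completes the proof.

One consequence is that a finite spread makes imitation universal. \emph{If}
\begin{equation}
\Phi\ge\Phi_*=\frac{4\pi F}{2F+1},
\end{equation}
\emph{then every family $\rho_b\ge0$ with $\sum_b\rho_b={\rm diag}(p_m)$ is attainable.} Indeed, choose Gram vectors $u_b(m)$ that satisfy the first line of Eq.~(\ref{iff}). The vectors $u(m)$ are orthonormal, and they are interpolated by
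\begin{equation}
u(\lambda)=\frac1{2F+1}\sum_{l,m=-F}^Fe^{2\pi il(\lambda-m)/(2F+1)}\,u(m).
\end{equation}
By unitarity of the discrete Fourier transform, $\|u(\lambda)\|^2$ is the average over $l$ of $e^{-4\pi l\,{\rm Im}\lambda/(2F+1)}$. It equals one for real $\lambda$ and is at most $e^{\Phi_*|{\rm Im}\lambda|}$, as required. The construction is the Fourier interferometer of phase estimation \cite{cleve}.

For $F=2$, any five density profiles with populations $p_m$ can thus be produced by interference at $\Phi=8\pi/5$. The smallest spread with this property lies between $\pi$ and $\Phi_*$, by Eq.~(\ref{one}); we do not determine it. For $\Phi\ge\Phi_*$ such profiles can exclude interference only if something is known about the atomic motion.

A condensate at rest in a static trap provides this knowledge, because its only source of energy is the field. Consider the axial geometry and a smooth finite-energy solution of the Gross-Pitaevskii equation
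\begin{equation}
i\hbar\partial_t\psi=\Big[-\frac{\hbar^2\nabla^2}{2M}+V+gn+\hbar\Omega F_x\Big]\psi,
\label{GP}
\end{equation}
with $n=\psi^\dagger\psi$, $\int n=1$, and $g\ge0$. Initially $\psi=\psi_0|F\rangle_z$, where $\psi_0=\sqrt{n_0}>0$ is the scalar ground state.

The analytic model of Ref.~\cite{wit} corresponds to the local spin state $e^{-i\theta F_x}|F\rangle_z$, with $\theta=\int_0^t\Omega\,dt'$. We use the subscripts $\uparrow$ and $\downarrow$ for the components of the first Majorana constituent in the local basis
\begin{equation}
|{\uparrow}\rangle=e^{-i\theta\sigma_x/2}|{\uparrow}\rangle_z,\qquad
|{\downarrow}\rangle=e^{-i\theta\sigma_x/2}|{\downarrow}\rangle_z .
\end{equation}
For a smooth observation window $\chi(\vec r\,)>0$, let
\begin{equation}
w=\int\chi^2n,\quad y^2=\int\chi^2|\psi_\downarrow|^2,\quad\epsilon=\frac{y}{\sqrt w}.
\end{equation}

The number $\epsilon$ controls all images. The local probability that at least one constituent is flipped is at most $2F|\psi_\downarrow|^2/n$, and its square root is the trace distance to the model state. Let $n_m$ be the densities and $\pi_m(\vec r\,)$ the model probabilities for any SG axis. The Cauchy-Schwarz inequality gives
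\begin{equation}
\frac1{2w}\sum_m\int\chi^2|n_m-n\pi_m|\le\sqrt{2F}\,\epsilon .
\label{TV}
\end{equation}
For the axis $\hat x$, the operator $(-1)^{F-F_x}=\sigma_x^{\otimes2F}$ exchanges $\uparrow$ and $\downarrow$. Its local expectation is at most $2|\psi_\uparrow||\psi_\downarrow|$ in modulus, so
\begin{equation}
\frac1w\int\chi^2\Big|\sum_m(-1)^{F-m}n_m\Big|\le2\epsilon .
\label{par}
\end{equation}
A uniform quadratic Zeeman term multiplies both $\psi$ and the model state by $e^{-iqtF_x^2/\hbar}$. Both bounds then hold with $\epsilon$ computed at $q=0$.

Our third result bounds $y$ and $w$. \emph{For every $g\ge0$,}
\begin{equation}
\dot y\le\frac\hbar M(\Lambda_1k+\Lambda_2),\qquad
\Big|\frac{d\sqrt w}{dt}\Big|\le\frac{\hbar k}M\sup|\nabla\chi|,
\label{trap}
\end{equation}
\emph{where}
\begin{align}
k(t)&=\int_0^tX\,dt',\qquad X=\big\||\nabla\Omega|F_x\psi\big\|,\nonumber\\
\Lambda_1&=\sup\big(|\nabla\chi|^2+\tfrac14\chi^2|\nabla\theta|^2\big)^{1/2},\nonumber\\
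\Lambda_2&=\sup\frac{|\nabla\cdot(\chi^2n_0\nabla\theta)|}{4\chi n_0}.
\end{align}
For a bounded gradient, conservation of $\langle F_x^2\rangle$ gives $X\le\sqrt{F/2}\,\sup|\nabla\Omega|$. The right-hand sides of Eq.~(\ref{trap}) are then known without solving Eq.~(\ref{GP}).

For the proof put $\vec\xi=\psi_0\nabla(\psi/\psi_0)$. The equation for $\psi_0$ yields the standard splitting \cite{LM} of the nonmagnetic energy above its initial value,
\begin{equation}
E=\frac{\hbar^2}{2M}\|\vec\xi\,\|^2+\frac g2\int(n-n_0)^2 .
\end{equation}
The difference $\nabla\psi-\vec\xi$ is a real multiple of $\psi$, so $\vec\xi$ can replace $\nabla\psi$ in every current. The power delivered by the field is
\begin{equation}
\dot E=-\frac{\hbar^2}M{\rm Im}\int\nabla\Omega\cdot\psi^\dagger F_x\vec\xi\le\frac{\hbar^2}MX\|\vec\xi\,\| .
\end{equation}
Integration gives $\|\vec\xi\,\|\le\sqrt{2ME}/\hbar\le k$. The continuity equation then yields the bound on $\sqrt w$.

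Let $P=|{\downarrow}\rangle\langle{\downarrow}|$. Its time dependence cancels the Zeeman term, and $V+gn$ commutes with it. Hence
\begin{equation}
\frac{dy^2}{dt}=\frac\hbar M{\rm Im}\int\psi^\dagger\nabla(\chi^2P)\cdot\vec\xi ,
\end{equation}
where $\nabla P=\frac i2\nabla\theta\,(|{\downarrow}\rangle\langle{\uparrow}|-|{\uparrow}\rangle\langle{\downarrow}|)$. The quantity $\mu={\rm Re}\,\psi_\uparrow^\dagger\psi_\downarrow=\psi^\dagger\sigma_x\psi/2$ obeys
\begin{equation}
n_0\nabla(\mu/n_0)={\rm Re}\big(\psi_\downarrow^\dagger\vec\xi_\uparrow+\psi_\uparrow^\dagger\vec\xi_\downarrow\big).
\end{equation}
We use this identity to eliminate $\psi_\uparrow^\dagger\vec\xi_\downarrow$ and integrate by parts:
\begin{align}
\frac M\hbar\frac{dy^2}{dt}={}&2\,{\rm Im}\int\chi\nabla\chi\cdot\psi_\downarrow^\dagger\vec\xi_\downarrow
+{\rm Re}\int\chi^2\nabla\theta\cdot\psi_\downarrow^\dagger\vec\xi_\uparrow\nonumber\\
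&+\frac12\int\frac{\mu}{n_0}\nabla\cdot(\chi^2n_0\nabla\theta).
\end{align}
By the Cauchy-Schwarz inequality, the first two terms add up to at most $2y\Lambda_1\|\vec\xi\,\|$ and the last is at most $2y\Lambda_2$. This proves Eq.~(\ref{trap}).

We apply this result to the one-dimensional model that Ref.~\cite{wit} used for the experiment of Ref.~\cite{kron}, with the spin-dependent couplings set to zero. There $F=2$, the Thomas-Fermi radius is $R=400~\mu$m, and the curvature is 60~mG/cm$^2$. Thus $\Omega''=2.64\times10^9~{\rm m^{-2}s^{-1}}$ and $\nu^2\equiv\hbar\Omega''/M=1.93~{\rm s^{-2}}$.

Now $X=\Omega''\|xF_x\psi\|$, and the continuity equations of the components give $\dot X\le F\nu^2k$. Together with $\dot k=X$ this implies
\begin{equation}
k\le X(0)\,\frac{\sinh(\sqrt F\nu t)}{\sqrt F\nu}.
\end{equation}
We evaluate the remaining constants with the Thomas-Fermi profile $n_0\propto1-x^2/R^2$, which is the only approximation made beyond Eq.~(\ref{GP}). Then $X(0)=\Omega''R/\sqrt5$, and $k\le0.46\,\Omega''Rt$ for $t\le200$~ms.

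Choose $\chi=[n_0(x)/n_0(0)]^\ell$, and let $\Theta=\Omega''R^2t/2$ be the phase spread over the cloud. Integrating Eq.~(\ref{trap}) gives
\begin{align}
y&\le\nu^2t^2\Big[0.46\,\frac{(A_1^2+A_2^2\Theta^2)^{3/2}-A_1^3}{3A_2^2\Theta^2}+\frac{A_3}8\Big],\nonumber\\
\sqrt w&\ge\sqrt{w(0)}-0.23\,A_1\nu^2t^2,
\end{align}
where $A_1=R\sup|\chi'|$, $A_2=\sup|x\chi|/R$, and $A_3=\sup|\chi+(2+1/\ell)x\chi'|$.

For $\ell=1$ the window covers the whole cloud, with $(A_1,A_2,A_3)=(2,\,0.385,\,6)$ and $w(0)=24/35$. At $t=80$~ms, where $\Theta\approx17$, we obtain $\epsilon<0.03$. By Eq.~(\ref{TV}), the images along every axis agree with the model fringes to within 6\%. This establishes analytically, for spin-independent interactions, the curvature-induced fringes found numerically in Ref.~\cite{wit}.

For $\ell=8$ the window selects roughly the central 200~$\mu$m shown in Ref.~\cite{kron}, with $(A_1,A_2,A_3)=(2.55,\,0.15,\,1.37)$ and $w(0)=0.315$. The observed pattern saturates near $t=200$~ms, where $\Theta\approx42$. At this time we obtain $\epsilon<0.20$, so Eq.~(\ref{par}) limits the even-odd contrast to $0.40$. Within this model, interference cannot produce the value $2/\pi$ of a fully modulated pattern. We have not analyzed the measured images, and this bound does not exclude a contrast below $0.40$.

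In summary, we have turned the observation that interference can mimic pattern formation into a quantitative criterion. For $\Phi\le\pi$, the contrast of order $j$ is limited to $\sin^j(\Phi/2)$ plus shot noise, whatever the atomic motion, and this limit is sharp. In an axial field the attainable patterns are exactly the band-limited ones. For $\Phi\ge4\pi F/(2F+1)$ they include all density profiles with the conserved populations. In a static trap the limited supply of energy restores a useful bound even when many fringes are present. The test (\ref{test}) can be applied to ordinary SG images, given only an upper bound on the variation of the field.

\end{document}
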